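\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}

\begin{document}

\title{Smooth projective horospherical varieties with Picard number~1: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pasquier's classification of smooth projective horospherical varieties with Picard number~1, and of his computation of the automorphism groups of the non-homogeneous ones. It uses highest weight theory and the Borel--Weil theorem, but no theory of spherical embeddings.
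\end{abstract}

\section*{Introduction}

Let a connected reductive group $G$ act on a normal complex variety $X$. One calls $X$ horospherical if some point with open orbit is fixed by a maximal unipotent subgroup. This orbit is then a torus bundle over a flag variety, and the rank of $X$ is the dimension of the torus. Projective spaces, grassmannians and the odd symplectic grassmannians studied by I.~A.~Mihai \cite{Mi07} are smooth projective examples with Picard number~1.

B.~Pasquier found all such examples \cite{Pa07,Pa09}. His theorem says that \emph{a smooth projective horospherical variety with Picard number~1 is either homogeneous or a member of one of five explicit families of rank~1. In the second case its automorphism group is connected, is not reductive, and has exactly two orbits.} He also computed this group. We prove all of this here, including the existence of the five families (Theorems \ref{proj}, \ref{list} and \ref{main}, and Proposition \ref{homog}). We do not return to the characterization by blow-ups that he deduces from it and from a theorem of D.~Akhiezer.

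Later work, such as \cite{GPPS,Pa20}, quotes the theorem from \cite{Pa09}, and we know of no second proof. The original classification rests on Luna--Vust theory, on a formula for the Picard number, and on the smoothness criterion for colored fans. The homogeneous cases are then recognized one at a time. The automorphism groups are found with two blow-ups, Blanchard's lemma, the known automorphism groups of flag varieties and the conjugacy of Levi subgroups.

Three observations replace all these tools. First, the section ring of $X$ shows that $X$ is covered by bundles of cones, and a cone is smooth only if it is a linear space. Second, in the remaining rank~1 cases one Cartan integer decides whether a closed orbit can be moved. This settles the homogeneous and the non-homogeneous cases together. Third, automorphisms are block triangular matrices, and the block diagonal group is determined by applying the classification to that group itself.

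Several ingredients are not ours. From \cite{Pa07} we keep the projective model in rank~1, the choice of two nearest roots in Theorem \ref{proj}, the use of sections of normal bundles to move or to fix a closed orbit, and the use of the absence of diagram symmetries to get connectedness. Proposition \ref{model} is a graded form of results of \`E.~B.~Vinberg and V.~L.~Popov \cite{VP72}, and is close to the descriptions of Cox rings in \cite{Br07,Ga14}. The freeness argument in its proof also occurs, for torus actions, in \cite{GH26}. Lemma \ref{ends} and its proof are classical and underlie the general smoothness criterion \cite[\S28]{Ti11}. The $\Cbb^*$-action used in Lemma \ref{split} is the one studied in \cite{ORS}. What we need from these works is proved below.

Section \ref{s1} fixes notation and states the standard facts that we use. Section \ref{s2} reduces the classification to eight cases. In Section \ref{s3} we construct unipotent automorphisms and see that three cases are homogeneous. Section \ref{s4} treats the other five.

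\section{Notation}\label{s1}

We work over $\Cbb$. A variety is homogeneous if its automorphism group is transitive. After a finite covering, $G$ is the product of a torus and a simply connected semi-simple group $G'$. Fix opposite Borel subgroups $B=TU$ and $B^-$, with common maximal torus $T$ and with $U$ unipotent. Let $\Gamma$ be the Dynkin diagram, numbered as in \cite{Bo68}. A simple root $\alpha$ has coroot $\check\alpha$ and fundamental weight $\omega_\alpha$, and $\omega_i$ stands for $\omega_{\alpha_i}$. The simple module of highest weight $\lambda$ is $V(\lambda)$.

We use the following standard facts (see \cite{KKLV} for linearizations and \cite[Part II]{Ja03} for (b) and (c)). Here $P\supset B$ is a parabolic subgroup.
\begin{itemize}
\item[(a)] The Picard group of a smooth projective rational variety is free of finite rank. For $G$ as above, every line bundle on a normal $G$-variety has a $G$-linearization.
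\item[(b)] (Borel--Weil.) Let $M$ be a simple $P$-module of lowest weight $-\mu$. The space of sections of $G\times^PM\to G/P$ is $V(\mu)^*$ if $\mu$ is dominant, and is zero otherwise.
\item[(c)] The Schubert divisors $\Sigma_\alpha$ of $G/P$, that is, its $B^-$-stable prime divisors, form a basis of $\Pic(G/P)$. If $\dim M=1$ and $\mu$ is dominant in (b), the $B^-$-eigenvector of $V(\mu)^*$ has divisor $\sum_\alpha\langle\mu,\check\alpha\rangle\Sigma_\alpha$.
\end{itemize}

\begin{defi}
A \emph{simple end} of a connected Dynkin diagram is either an end of a diagram $A_k$ with $k\geq1$, or the vertex $\alpha_1$ of a diagram $C_k$ with $k\geq 2$. (We read $B_2$ as $C_2$ and $D_3$ as $A_3$.) For a simple end $\gamma$, let $\gamma^*$ be the opposite end in type $A$, and let $\gamma^*=\gamma$ in type $C$.
\end{defi}

\begin{lem}\label{ends}
Let $G$ be simple and let $v$ be a highest weight vector of $V(\omega_\gamma)$. Then $G\cdot\Cbb v=V(\omega_\gamma)$ if and only if $\gamma$ is a simple end. In that case the highest root is $\theta=\omega_\gamma+\omega_{\gamma^*}$, and the lowest weight of $V(\omega_\gamma)$ is $\omega_\gamma-\theta$.
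\end{lem}

\begin{proof}
Simple ends give the standard modules of $\operatorname{SL}_{k+1}$ and $\operatorname{Sp}_{2k}$ and their duals, for which everything is clear. Conversely, if $G\cdot\Cbb v=V(\omega_\gamma)$, then $\Lie(G)\cdot v=V(\omega_\gamma)$. So the highest weight minus the lowest weight is a root, and this root is a sum of two fundamental weights. By the tables of \cite{Bo68}, every dominant root is a fundamental weight, except for $\omega_1+\omega_k$ in $A_k$ and $2\omega_1$ in $C_k$.
\end{proof}

\section{Classification}\label{s2}

Let $\lambda_0,\dots,\lambda_n$ be dominant weights. Let $v_i$ be a highest weight vector of $V_i=V(\lambda_i)$ and let $P_i$ be the stabilizer of $\Cbb v_i$. Put
$$V=\bigoplus_i V_i,\qquad E=V^U=\bigoplus_i\Cbb v_i,\qquad X(\lambda_0,\dots,\lambda_n)=\Pbb(G\cdot E)\subset\Pbb(V).$$
The cone $G\cdot E$ is closed, because $E$ is $B$-stable and $G/B$ is complete.

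\begin{prop}\label{model}
Let $X$ be a smooth projective horospherical $G$-variety with Picard number~1. Then $\Pic(X)$ has an ample generator $L$, and the complete linear system of $L$ maps $X$ isomorphically onto some $X(\lambda_0,\dots,\lambda_n)$, where $n$ is the rank of $X$. On $G'$, each $\lambda_i$ is zero or fundamental, and no fundamental weight occurs twice.
\end{prop}

\begin{proof}
Let $x$ be a $U$-fixed point of the open orbit. Then $B^-x=B^-Ux$ is open, so $X$ is rational. By (a), $L$ exists and can be linearized. Put $R=\bigoplus_{d\geq0}H^0(X,L^d)$ and $\hat X=\operatorname{Spec}R$. Since $L$ is ample, $\hat X$ minus its vertex is a principal $\Cbb^*$-bundle over $X$.

The $B^-$-stable prime divisors of $X$ avoid $B^-x$, so there are finitely many of them, say $D_0,\dots,D_n$. Let $s_i\in R_{d_i}$ be an equation of $D_i$. It is a $B^-$-eigenvector, of weight $-\lambda_i$ say, and so it generates a $G$-module $V_i^*$. Every $B^-$-eigenvector in $R_d$ has a $B^-$-stable divisor, hence is a scalar multiple of a monomial in the $s_i$. Therefore the $G$-stable subalgebra generated by the $V_i^*$ is all of $R$. This embeds $\hat X$ in $V$, with $t\in\Cbb^*$ acting on $V_i$ by $t^{d_i}$.

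A point $\hat x\in\hat X$ over $x$ is fixed by $U$, since $U$ has no non-trivial character. No $s_i$ vanishes at $\hat x$, so we may write $\hat x=v_0+\dots+v_n$. The characters $(\lambda_i,d_i)$ of $T\times\Cbb^*$ are linearly independent: a relation would give a non-constant $B^-$-invariant rational function $\prod s_i^{m_i}$ on $X$. Hence $(T\times\Cbb^*)\hat x$ is dense in $E$, and $\hat X=G\cdot E$. In particular $v_i\in\hat X$. As $\Cbb^*$ acts freely away from the vertex, we get $d_i=1$. Thus $R_1=V^*$ and $X=X(\lambda_0,\dots,\lambda_n)$.

The stabilizer of $x$ is the subgroup of $P=\bigcap P_i$ on which all the $\lambda_i$ agree. So $\pi:Gx\to G/P$ is a torus bundle with fibers of dimension $n$. By (c),
$$D_i\cap Gx=\sum_\alpha\langle\lambda_i,\check\alpha\rangle\,\pi^*\Sigma_\alpha .$$
The $\pi^*\Sigma_\alpha$ are non-zero effective divisors and the $D_i$ are distinct prime divisors. This gives the last assertion.
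\end{proof}

\begin{lem}\label{cone}
Let $X=X(\lambda_0,\dots,\lambda_n)$, and let $X_i$ be the open subset where the component in $V_i$ is not zero. Then
$$X_i\simeq G\times^{P_i}F_i,\qquad\text{where } F_i=P_i\cdot\bigoplus_{j\neq i}\Cbb v_j$$
and the action of $P_i$ on $F_i$ is twisted by $-\lambda_i$. The variety $X$ is smooth if and only if every $F_i$ is a linear space. In that case each $W_{ij}=P_i\cdot\Cbb v_j$ is a linear space, and $F_i=\bigoplus_{j\neq i}W_{ij}$.
\end{lem}

\begin{proof}
Projection to $V_i$ gives an equivariant map $X_i\to G[v_i]=G/P_i$, whose fiber over $[v_i]$ is $\{[v_i+w]\mid w\in F_i\}$. This proves the first assertion. The $X_i$ cover $X$, and the closed cone $F_i$ is smooth if and only if it is linear. Finally, $F_i$ is stable under separate rescalings of the $V_j$. If it is linear, it is therefore the direct sum of its projections $W_{ij}$.
\end{proof}

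\subsection{Reduction to rank 1}

Since $G\cdot E=G'\cdot E$, we regard the $\lambda_i$ as weights of $G'$ from now on.

\begin{teo}\label{proj}
Let $X$ be a smooth projective horospherical $G$-variety with Picard number~1. Then $X$ is a flag variety of $G$, or a projective space, or $X(\omega_\alpha,\omega_\beta)$ for two distinct simple roots $\alpha,\beta$ in one connected component of $\Gamma$.
\end{teo}

\begin{proof}
Write $X$ as in Proposition \ref{model}. If $n=0$, then $X=G/P_0$. Let $n\geq1$, and call a simple root \emph{marked} if its fundamental weight is one of the $\lambda_i$.

Suppose that no component of $\Gamma$ has two marked roots. If $\lambda_j\neq0$, the simple factor $G_j$ that acts non-trivially on $V_j$ acts trivially on the other summands. For $i\neq j$ we thus have $G_j\cdot\Cbb v_j=W_{ij}$. This is a linear space, hence it is $V_j$. It follows that $G\cdot E=V$ and $X=\Pbb(V)$.

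Otherwise, choose two marked roots $\alpha,\beta$ in one component, as near to each other as possible, say $\lambda_0=\omega_\alpha$ and $\lambda_1=\omega_\beta$. The sum $\delta$ of the simple roots on the path from $\alpha$ to $\beta$, ends included, is a root. Assume $n\geq2$. Then $-\delta$ is a root of $P_2$, but not of $P_0$ or $P_1$. By Lemma \ref{cone}, $P_2$ is transitive on $\Pbb(W_{20})\times\Pbb(W_{21})$, so $\Lie(P_2)$ maps onto the tangent space at $([v_0],[v_1])$. But the weight $-\delta$ occurs twice in this tangent space and only once in $\Lie(P_2)$. Hence $n=1$.
\end{proof}

\subsection{The eight cases}\label{eight}

It remains to study $X=X(\omega_\alpha,\omega_\beta)\subset\Pbb(V_\alpha\oplus V_\beta)$, where we now use $\alpha,\beta$ as indices in place of $0,1$. Only one simple factor of $G'$ acts on it, so we take $G$ simple and simply connected. There are three orbits: the open orbit of $[v_\alpha+v_\beta]$, and
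$$Y=X\cap\Pbb(V_\alpha)=G/P_\alpha,\qquad Z=X\cap\Pbb(V_\beta)=G/P_\beta .$$
Let $\Delta_\beta$ be the connected component of $\beta$ in $\Gamma\setminus\{\alpha\}$, and $\Delta_\alpha$ that of $\alpha$ in $\Gamma\setminus\{\beta\}$.

\begin{teo}\label{list}
The variety $X$ is smooth exactly when $(\Gamma,\alpha,\beta)$ is one of the following triples, up to the order of $\alpha,\beta$ and the symmetries of $\Gamma$.
\begin{enumerate}
\item $(A_m,\alpha_1,\alpha_m)$, $m\geq3$
\item $(A_m,\alpha_i,\alpha_{i+1})$, $1\leq i<m$
\item $(B_m,\alpha_{m-1},\alpha_m)$, $m\geq3$
\item $(B_3,\alpha_1,\alpha_3)$
\item $(C_m,\alpha_{i+1},\alpha_i)$, $1\leq i<m$
\item $(D_m,\alpha_{m-1},\alpha_m)$, $m\geq4$
\item $(F_4,\alpha_2,\alpha_3)$
\item $(G_2,\alpha_2,\alpha_1)$
\end{enumerate}
In each case $X$ is horospherical of rank~1 with Picard number~1, and $\Aut(X)$ is the stabilizer of $X$ in $\operatorname{PGL}(V)$.
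\end{teo}

\begin{proof}
The radical of $P_\alpha$ preserves the line $\Cbb v_\beta$. So do the simple factors of its Levi subgroup, except the one with diagram $\Delta_\beta$. Hence $P_\alpha\cdot\Cbb v_\beta$ is the cone of highest weight vectors in the fundamental module of that factor attached to $\beta$. By Lemmas \ref{ends} and \ref{cone}, $X$ is smooth if and only if $\beta$ is a simple end of $\Delta_\beta$ and $\alpha$ is a simple end of $\Delta_\alpha$. We list the solutions.

Suppose that $\alpha$ and $\beta$ are adjacent. Then $\Gamma$ consists of the chains $\Delta_\alpha$ and $\Delta_\beta$ joined end to end. If $\Gamma$ has no multiple edge, we get Case 2. If the edge $\alpha\beta$ is multiple, both chains are of type $A$, and we get Cases 3, 7, 8, and Case 5 with $i=m-1$. If another edge is multiple, one chain is of type $C$ and is attached by its first vertex. This gives the rest of Case 5.

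Suppose that they are not adjacent. All neighbors of $\beta$ lie in $\Delta_\beta$, so $\beta$ is an end of $\Gamma$, and likewise $\alpha$. Thus $\Delta_\beta=\Gamma\setminus\{\alpha\}$ and $\Delta_\alpha=\Gamma\setminus\{\beta\}$. These are chains, so a branch point of $\Gamma$ must be adjacent to both $\alpha$ and $\beta$. This is Case 6. Otherwise $\Gamma$ is a chain with ends $\alpha,\beta$ and with $m\geq3$ vertices. Type $A$ gives Case 1. In type $B$, the root $\alpha_m$ is a simple end of $B_{m-1}$ only for $m=3$, which is Case 4. Type $C$ fails at $\alpha_m$, and $F_4$ fails because removing $\alpha_4$ leaves $B_3$.

In the eight cases, $X\setminus Z\to Y$ and $X\setminus Y\to Z$ are vector bundles of rank at least~2. So $\codim Z\geq2$, and $\Pic(X)=\Pic(X\setminus Z)=\Pic(Y)$ is generated by $\mathcal O(1)$. The open orbit is a $\Cbb^*$-bundle over $G/(P_\alpha\cap P_\beta)$ and $U$ fixes $[v_\alpha+v_\beta]$, so $X$ is horospherical of rank~1. By Proposition \ref{model}, $H^0(X,\mathcal O(1))$ has two simple summands, so it equals its submodule $V^*$. Every automorphism preserves the class of $\mathcal O(1)$, and hence is linear.
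\end{proof}

\section{Homogeneous varieties}\label{s3}

Let $X$ be as in one of the eight cases. The vector bundle $X\setminus Z\to Y$ has zero section $Y$, so it is the normal bundle $N_Y$. In the same way $X\setminus Y=N_Z$. Let $\theta_\alpha$ and $\theta_\beta$ be the highest roots of $\Delta_\alpha$ and $\Delta_\beta$, and put
$$a_Y=-\langle\theta_\beta,\check\alpha\rangle,\qquad a_Z=-\langle\theta_\alpha,\check\beta\rangle .$$
Exactly one vertex of $\Delta_\beta$ is adjacent to $\alpha$, so $a_Y\geq1$, and likewise $a_Z\geq1$. The vertex $\beta^*$ is taken in $\Delta_\beta$. The next two lemmas also hold with $(\alpha,Y)$ and $(\beta,Z)$ exchanged.

\begin{lem}\label{sections}
The module $H^0(Y,N_Y)$ is $V(\omega_{\beta^*})^*$ if $a_Y=1$, and is zero otherwise.
\end{lem}

\begin{proof}
By Lemma \ref{ends}, the fiber of $N_Y$ at $[v_\alpha]$ is a simple $P_\alpha$-module of lowest weight $-\mu=\omega_\beta-\theta_\beta-\omega_\alpha$. Pairing with the simple coroots and using the same lemma, we find $\theta_\beta=\omega_\beta+\omega_{\beta^*}-a_Y\omega_\alpha$. Hence
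$$\mu=\omega_{\beta^*}+(1-a_Y)\,\omega_\alpha ,$$
and we apply (b).
\end{proof}

For $\sigma\in\Hom(V_\alpha,V_\beta)$, define $\tau_\sigma\in\operatorname{GL}(V)$ by $\tau_\sigma(u,w)=(u,w+\sigma(u))$.

\begin{lem}\label{transl}
The maps $\sigma$ such that $\tau_\sigma$ preserves $X$ form a $G$-module isomorphic to $H^0(Y,N_Y)$. If $a_Y=1$, then $G$ and these $\tau_\sigma$ generate a connected group that is transitive on $X\setminus Z$.
\end{lem}

\begin{proof}
The part of $\Pbb(V)\setminus\Pbb(V_\beta)$ that projects to $Y$ is the vector bundle $\mathcal O_Y(1)\otimes V_\beta$. By (b), its space of sections is $\Hom(V_\alpha,V_\beta)$, and $\tau_\sigma$ acts on it as the translation by the section $\sigma$. Now $X$ is the closure of the subbundle $N_Y$. So $\tau_\sigma$ preserves $X$ if and only if $\sigma$ is a section of $N_Y$.

If $a_Y=1$, the values at $[v_\alpha]$ of the sections of $N_Y$ form a non-zero $P_\alpha$-submodule of the fiber, hence the whole fiber. So the translations are transitive on this fiber, while $G$ is transitive on the base.
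\end{proof}

\begin{prop}\label{homog}
In Cases 1, 2 and 6, the variety $X$ is homogeneous.
\end{prop}

\begin{proof}
Here $\Gamma$ has no multiple edge. So $\Delta_\alpha$ and $\Delta_\beta$ are of type $A$, their highest roots have all coefficients equal to~1, and $a_Y=a_Z=1$. By Lemma \ref{transl}, each of $X\setminus Z$ and $X\setminus Y$ lies in one orbit of $\Aut(X)$. These two sets meet and cover $X$.
\end{proof}

\begin{rem}
We do not need to name these varieties, but the identifications of \cite{Pa07} can be read on $G\cdot E$. In Case 1 it is the set of pairs $(u,f)\in\Cbb^{m+1}\oplus(\Cbb^{m+1})^*$ with $f(u)=0$, so $X$ is a quadric. In Cases 2 and 5, write $V=\bigwedge^{i+1}(\Cbb^r\oplus\Cbb e)$ with $r=m+1$ or $2m$. Then $G\cdot E$ consists of the vectors $u_1\wedge\dots\wedge u_i\wedge(ae+bu_{i+1})$, where the $u_j\in\Cbb^r$ are independent and, in Case 5, span an isotropic subspace. So $X$ is a grassmannian or an odd symplectic grassmannian. In Case 6, $V$ is the spin module of $\Spin_{2m+1}$ and the line $\Pbb(E)$ lies in the spinor variety. This variety thus contains $X$, and both have dimension $m(m+1)/2$.
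\end{rem}

\section{Non-homogeneous varieties}\label{s4}

\begin{teo}\label{main}
In Cases 3, 4, 5, 7 and 8, the variety $X$ is not homogeneous: the orbits of $\Aut(X)$ are $Z$ and $X\setminus Z$. The group $\Aut(X)$ is
$$\begin{array}{ll}
\big((\Spin_{2m+1}\times\Cbb^*)/\{\pm1\}\big)\ltimes V(\omega_m)&\text{in Case 3,}\\[2pt]
\big((\Spin_{7}\times\Cbb^*)/\{\pm1\}\big)\ltimes V(\omega_3)&\text{in Case 4,}\\[2pt]
\big((\operatorname{Sp}_{2m}\times\Cbb^*)/\{\pm1\}\big)\ltimes V(\omega_1)&\text{in Case 5,}\\[2pt]
(F_4\times\Cbb^*)\ltimes V(\omega_4)&\text{in Case 7,}\\[2pt]
(G_2\times\Cbb^*)\ltimes V(\omega_1)&\text{in Case 8,}
\end{array}$$
where $\{\pm1\}$ is embedded diagonally. In particular it is connected and not reductive.
\end{teo}

\begin{rem}
In Cases 3 and 4, the statement of \cite[Th.~4.1]{Pa07} shows the isogenous group $\operatorname{SO}_{2m+1}\times\Cbb^*$ as reductive part. The group obtained in the proof there is the one above.
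\end{rem}

The proof uses the following table, which is read from the Dynkin diagrams. The codimension of $Y$ is the rank of $N_Y$. It is $k+1$ if $\Delta_\beta=A_k$ and $2k$ if $\Delta_\beta=C_k$, and similarly for $Z$. The last column is $h=\dim V(\omega_{\beta^*})$.
{\small
$$\begin{array}{c|cc|cc|c|ccc}
\text{Case}&\theta_\beta&\theta_\alpha&a_Y&a_Z&\beta^*&\codim Y&\codim Z&h\\ \hline
3&\alpha_m&\alpha_1+\dots+\alpha_{m-1}&1&2&\alpha_m&2&m&2^m\\
4&\alpha_2+2\alpha_3&\alpha_1+\alpha_2&1&2&\alpha_3&4&3&8\\
5&\alpha_1+\dots+\alpha_i&\alpha_m+2\sum_{i<j<m}\alpha_j&1&2&\alpha_1&i+1&2(m-i)&2m\\
7&\alpha_3+\alpha_4&\alpha_1+\alpha_2&1&2&\alpha_4&3&3&26\\
8&\alpha_1&\alpha_2&1&3&\alpha_1&2&2&7
\end{array}$$}%
All $G$-modules are self-dual in these types, so Lemma \ref{sections} gives
$$H^0(Y,N_Y)=V(\omega_{\beta^*}),\qquad H^0(Z,N_Z)=0 .$$
Note also that the last three columns determine the case and its parameters. The only coincidence to exclude is between Case 3 and Case 5 with $i=1$, and it would force $2^m=m+2$ with $m\geq3$.

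\begin{lem}\label{orbits}
The orbits of $\Aut(X)$ are $Z$ and $X\setminus Z$.
\end{lem}

\begin{proof}
Since $H^0(Z,N_Z)=0$, every vector field on $X$ is tangent to $Z$. So the orbit of the identity component $\Aut^0(X)$ that contains $Z$ has dimension $\dim Z$, and hence equals $Z$. By Lemma \ref{transl}, the only other orbit is $X\setminus Z$. The group $\Aut(X)$ permutes these two orbits, and their dimensions differ.
\end{proof}

Let $A\subset\operatorname{GL}(V)$ be the stabilizer of $X$, so that $\Aut(X)=A/\Cbb^*$ by Theorem \ref{list}. Let $K\subset A$ be the subgroup that preserves both $V_\alpha$ and $V_\beta$. It contains the image $\bar G$ of $G$, and the torus $S\simeq(\Cbb^*)^2$ that rescales the two summands.

\begin{lem}\label{split}
We have $A=K\ltimes H^0(Y,N_Y)$.
\end{lem}

\begin{proof}
Let $g\in A$. It preserves $Z$, hence its span $V_\beta$, so $g(u,w)=(g_\alpha u,\,g_\beta w+\varphi(u))$ with $\varphi$ linear. Conjugation by $S$ multiplies $\varphi$ by an arbitrary $t\in\Cbb^*$. As $A$ is closed, letting $t$ tend to $0$ gives $(g_\alpha,g_\beta)\in K$. Then $(g_\alpha,g_\beta)^{-1}g$ is some $\tau_\sigma$ preserving $X$, and Lemma \ref{transl} applies.
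\end{proof}

\begin{lem}\label{levi}
We have $K=\bar G\,S$.
\end{lem}

\begin{proof}
The identity component $K^0$ is reductive, because $V$ is a faithful semi-simple $K^0$-module. Its derived group $K'$ is thus semi-simple, and contains $\bar G$. Take a maximal unipotent subgroup of $K'$ containing the image of $U$. It fixes non-zero vectors in $V_\alpha$ and in $V_\beta$, and these can only be multiples of $v_\alpha$ and $v_\beta$. Hence it fixes $[v_\alpha+v_\beta]$, and $X$ is horospherical under $K'$.

Now apply Theorems \ref{proj} and \ref{list} and Proposition \ref{homog} to the $K'$-variety $X$. Since $X$ is not homogeneous and $K'$ acts on it with finite kernel, $K'$ is simple and $(K',X)$ belongs to one of the five cases. The two closed $K'$-orbits are $Y$ and $Z$, and they appear in the same order as for $G$ by Lemma \ref{orbits}. So $(K',X)$ and $(G,X)$ give the same numbers $\codim Y$, $\codim Z$ and $h=\dim H^0(Y,N_Y)$. By the table, $K'$ and $G$ have the same type. Therefore $K'=\bar G$.

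It follows that $K$ normalizes $\bar G$. All automorphisms of $\bar G$ are inner, since $\Gamma$ has no symmetry. So every element of $K$ is the product of an element of $\bar G$ and an element that centralizes $\bar G$. The latter lies in $S$ by Schur's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{orbits} gives the orbits, and Lemma \ref{split} gives
$$\Aut(X)=(K/\Cbb^*)\ltimes V(\omega_{\beta^*}).$$
Let $(g,t)\in G\times\Cbb^*$ act on $V$ by $(u,w)\mapsto(gu,t\,gw)$. By Lemma \ref{levi}, this maps $G\times\Cbb^*$ onto $K/\Cbb^*$. The kernel consists of the pairs $(c,t)$ with $c$ central and $\omega_\alpha(c)=t\,\omega_\beta(c)$. The centers of $F_4$ and $G_2$ are trivial. In Cases 3, 4 and 5 the center is $\{\pm1\}$, and it acts non-trivially on exactly one of $V_\alpha$ and $V_\beta$. So the kernel is then generated by $(-1,-1)$.
\end{proof}

\end{document}
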